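\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
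\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ima}{Im}
\allowdisplaybreaks[2]
\title{Analytic tests and weak uniqueness\\
for the SLE-reversible Weil--Petersson response diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cai's weak uniqueness theorem for the
Weil--Petersson response equation. For $0<\kappa\leq4$, all weak
solutions whose one-time laws equal the SLE welding probability have the
same joint state-noise law and are Markov in their given filtrations.
The proof continues the generator analytically to quasiconformal
deformations of the circle, where it satisfies a deterministic Cauchy
estimate. Iterating the estimate produces a dense space of semi-analytic
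vectors. This space is an operator core, and every solution solves the
martingale problem on it. No Gaussian field or curvature computation is
needed.
\end{abstract}

\setcounter{tocdepth}{2}
\begingroup\small\tableofcontents\endgroup

\section{Introduction}\label{sec:intro}

In \cite{Response,Diffusion}, Cai constructed a Weil--Petersson
Dirichlet form for the SLE welding probability and showed that its
diffusion solves a stochastic equation on the circle. The main theorem
of \cite{Cai} states that this diffusion is the only weak solution with
the same one-time laws. The proof there combines Hessian and Ricci
bounds, a Hodge identity, a lift of the welding to two Gaussian fields,
a superposition principle and a capacity localization.

We replace these steps by one estimate in complex analysis. Functions
of the welding that extend holomorphically to complex
reparametrizations form a scale of normed spaces, and the generator acts
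on this scale with the bounds of an ordinary second derivative.

\subsection{The response equation}

Let $0<\kappa\leq4$, $Q=\sqrt\kappa/2+2/\sqrt\kappa$ and
$a_\kappa=(1+6Q^2)/12$. We identify $\T=\R/2\pi\Z$ with
$S^1=\partial\D$, and denote the exterior disk by $\D^*$. The group
$\cX$ of orientation-preserving circle homeomorphisms carries the
topology of uniform convergence of maps and their inverses. On it, $\nu$
is the rotationally marked $\mathrm{SLE}_\kappa$ welding law
\cite[Definition~1.1]{BJ}.

A \emph{pair} for $h\in\cX$ consists of conformal maps $f$ of $\D$ and
$g$ of $\D^*$ onto the two sides of a Jordan curve, with
\[
 f(0)=0,\qquad g(z)=z+O(1)\ \text{ at }\infty,\qquad
 f=g\circ h\ \text{ on }S^1 .
\]
By Koebe's theorem the curve lies in $4\overline\D$. It is
\emph{removable} if every homeomorphism of the sphere that is conformal
off the curve is M\"obius. Let $\cR$ be the set of $h$ having a pair with
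a removable curve. Such an $h$ has only one pair $(f_h,g_h)$.
Convergence in $\cR$ will mean uniform convergence of these pairs on
$S^1$.

Put $d_n=n^3-n$, and let $\mathrm Sf$ be the Schwarzian derivative.
For $h\in\cR$ and $f=f_h$ define
\begin{equation}\label{eq:drift}
 z^2\Bigl(a_\kappa\,\mathrm Sf+\frac{f'^2}{f^2}\Bigr)
   =\sum_{n\geq0}t_nz^n,\qquad
 B(h,\theta)=\lim_{\rho\uparrow1}\,
   2\Ima\sum_{n\geq2}\frac{t_n}{d_n}\rho^ne^{in\theta}.
\end{equation}
Multiplying $f$ by a constant does not change $t_n$, so this is the
drift of \cite{Cai}. The third derivative of
$\sum_{n\geq2}t_nz^{n+1}/d_n$ is at most $C_\kappa(1-|z|)^{-2}$ by the
Nehari and Koebe bounds. Zygmund's theorem
\cite[Theorem~5.3]{Duren} therefore gives the bound recorded in
\cite{Diffusion}:
\begin{equation}\label{eq:zygmund}
 \|B(h)\|_*\leq C_\kappa,\qquad
 \|v\|_*:=\|v\|_\infty+
 \sup_{x,\ y\neq0}\frac{|v(x+y)-2v(x)+v(x-y)|}{|y|}.
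\end{equation}
In particular the functions $B(h)=B(h,\cdot)$ are uniformly
log-Lipschitz. Their Fourier coefficients are continuous in $h$, so
$B:\cR\to C(\T)$ is continuous.

Let $(e_j)$ list the functions $\sqrt{2/d_n}\cos n\theta$ and
$\sqrt{2/d_n}\sin n\theta$ for $n\geq2$. Consider a filtration
$(\cF_t)$ satisfying the usual conditions, independent
$(\cF_t)$-Brownian motions $W=(W^j)$, and a continuous adapted process
$X$ in $\cX$. Write $\Theta_t$ for the continuous lift of
$X_t^{-1}\circ X_0$ to $\R$ with $\Theta_0=\id$. We call $(X,W)$ an
\emph{admissible weak solution} if $\Law(X_t)=\nu$ for all $t$ and
\begin{equation}\label{eq:sde}
 \Theta_t(u)=u+\sqrt2\sum_j\int_0^te_j(\Theta_s(u))\,dW^j_s
   +\int_0^tB(X_s,\Theta_s(u))\,ds,\qquad u\in2\pi\mathbb Q.
\end{equation}

We use two facts about $\nu$. Both are also inputs of \cite{Cai}, where
they are needed to state the theorem.
\begin{enumerate}[label=(I\arabic*)]
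\item\label{i:rem} SLE$_\kappa$ is removable for $\kappa\leq4$
\cite{RS,JS,KMS}. Thus $\cR$ contains a Borel set of full $\nu$-measure,
on which $h\mapsto(f_h,g_h)$ is measurable \cite[Section~1]{Diffusion}.
In \eqref{eq:sde}, $B$ is taken to be zero off this set.
\item\label{i:can} Let $L=-D^*D$ be the nonpositive self-adjoint operator
on $L^2(\nu)$ defined by the closed response gradient $D$ of
\cite{Response}, and let $T_t=e^{tL}$. The stationary diffusion with
transition semigroup $(T_t)$, together with its Fourier noise, is an
admissible weak solution \cite[Theorem~1.1 and Sections~3--4]{Diffusion}.
Its joint law is denoted by $\mathbb Q_\nu$.
\end{enumerate}

\subsection{Main result}

\begin{theorem}[{\cite[Theorem~1.1]{Cai}}]\label{thm:main}
For $0<\kappa\leq4$, admissible weak solutions exist, and each of them
has $\Law(X,W)=\mathbb Q_\nu$. For bounded measurable $F$ and
$0\leq s\leq t$, each of them satisfies
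\begin{equation}\label{eq:markov}
 \E[F(X_t)\mid\cF_s]=T_{t-s}F(X_s)\qquad\text{almost surely}.
\end{equation}
\end{theorem}

The last section of \cite{Cai} applies this theorem to autonomous
regularizations. We do not revisit that application.

Section~\ref{sec:complex} defines spaces $\cA_r$ of tests that are
analytic with radius $r$. Section~\ref{sec:generator} proves, for the
pointwise generator $\cL$,
\begin{equation}\label{eq:key}
 \|\cL F\|_r\leq C_\kappa\,\delta^{-2}\,\|F\|_{r+\delta}.
\end{equation}
Section~\ref{sec:ito} verifies the martingale problem for these tests
along any admissible solution. Section~\ref{sec:core} iterates
\eqref{eq:key} to show that they form a core for $L$ in $L^2(\nu)$, and
deduces the theorem.

The new ingredient is \eqref{eq:key}; the ideas around it have known
sources. McMullen \cite{McMullen} bounded Weil--Petersson quantities by
Cauchy estimates in quasi-Fuchsian space. Our integral over pairs of
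reflected points is modelled on the reproducing formula of Bers
\cite{Bers}. The iteration with a shrinking radius is the one in
Ovsyannikov's Cauchy--Kovalevskaya theorem, and the resulting core
criterion is the semi-analytic vector theorem of Nussbaum,
Masson--McClary and Simon \cite[Theorem~X.40]{ReedSimon}.
Section~\ref{sec:ito} follows the scheme of
\cite[Sections~4--6]{Diffusion} and \cite[Appendix~A.1]{Cai}, which goes
back to Fang \cite{Fang} and to Airault, Malliavin and Thalmaier
\cite{AMT}. We prove the part of that scheme which we need.

\section{Complex reparametrizations and analytic tests}\label{sec:complex}

We use the classical theory of the Beltrami equation \cite{AB,AIM}.
Normalized solutions depend holomorphically on the coefficient, and are
diffeomorphisms when it is smooth. They converge when the coefficients
converge almost everywhere with a common bound less than one.
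Quasiconformal maps of $\C$ are quasisymmetric, with control depending
only on the dilatation. Removable curves have zero area, and their
quasiconformal images are removable \cite{Younsi}. Constants $C$ depend
at most on $\kappa$, and constants $C_F$ may also depend on a test $F$.

\subsection{Quasiconformal curves}

Write $z=x+iy$ on the cylinder $\cC=\C/2\pi\Z$, and put
\[
 S_c=\{z\in\cC:|y|<c\},\qquad l_n(z)=e^{inz},\qquad
 u^*(z)=\overline{u(\bar z)}.
\]
Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\leq\chi\leq1$ and
$\chi=1$ on $[-1,1]$.

Let $\mu\in C_c^\infty(S_3)$ and $\|\mu\|_\infty<1$. Solving the
Beltrami equation in the variable $e^{iz}$ gives a unique quasiconformal
diffeomorphism $w^\mu$ of $\C$ with coefficient $\mu$ such that
$w^\mu-\id$ is periodic and its limits at $\pm i\infty$ have sum zero.
This normalization is stable under composition. If $\mu=\mu^*$, then
$w^\mu(\R)=\R$. By continuity at $\mu=0$ and the maximum principle, we
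can fix $r_0\in(0,1/2]$ such that
\begin{equation}\label{eq:close}
 \|w^\mu-\id\|_\infty\leq1/2\qquad\text{if }\|\mu\|_\infty<r_0 .
\end{equation}
For $0<r\leq r_0$ set
\[
 \cW_r=\{w^\mu:\mu\in C_c^\infty(S_3\setminus\T),\ \|\mu\|_\infty<r\},
 \qquad \cU_r=\{w|_\R:w\in\cW_r\}.
\]
Each $\gamma\in\cU_r$ parametrizes an analytic closed curve
$\Gamma\subset\cC$. Its extensions in $\cW_r$ are holomorphic near $\R$,
so any two of them agree near $\R$. A real-valued $\gamma$ is regarded
as a circle diffeomorphism.

A family $\gamma_\lambda$, with $\lambda$ in an open subset of some
$\C^k$, is \emph{holomorphic} if, locally in $\lambda$, the function
$\gamma_\lambda(z)-z$ is jointly holomorphic for $z$ in some $S_\eps$.
Suppose that $\gamma_{\lambda_0}$ has an extension $w\in\cW_r$. For
small $\eps$ and then for $\lambda$ near $\lambda_0$, the $C^1$-small
perturbation
\begin{equation}\label{eq:extend}
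 w_\lambda=w+\chi(y/\eps)\,(\gamma_\lambda-\gamma_{\lambda_0})
\end{equation}
belongs to $\cW_r$ and extends $\gamma_\lambda$.

A function $\Phi$ on $\cU_r$ is \emph{holomorphic} if it is holomorphic
along every holomorphic family in $\cU_r$. For $U,V$ holomorphic near
$\Gamma$, define the linear and symmetric bilinear forms
\[
 \Phi'(\gamma)[V]=\partial_t\Phi(\gamma+tV\circ\gamma)\big|_{0},\qquad
 \Phi''(\gamma)[U,V]
 =\partial_s\partial_t\Phi(\gamma+sU\circ\gamma+tV\circ\gamma)\big|_{0}.
\]

\subsection{The deformed pair and its stress}

Let $h\in\cR$ have the pair $(f,g)$, and let $w\in\cW_{r_0}$ extend
$\gamma$. Put $\hat w(e^{iz})=e^{iw(z)}$ and $\hat w(0)=0$. Let $\Xi$ be
the quasiconformal map of $\C$ whose coefficient is that of
$\hat w\circ f^{-1}$ in $f(\D)$ and zero elsewhere, normalized by
$\Xi(0)=0$ and $\Xi(u)=u+O(1)$. The maps
\[
 f^\gamma=\Xi\circ f\circ\hat w^{-1}\ \text{ on }\hat w(\D),\qquad
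 g^\gamma=\Xi\circ g\ \text{ on }\D^*
\]
are univalent, and $|g^\gamma|\leq4$ on $S^1$.

\begin{lemma}\label{lem:pair}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The maps $f^\gamma,g^\gamma$ do not depend on the extension $w$.
They vary holomorphically along holomorphic families.
\item If $\gamma$ is real, then $h\circ\gamma^{-1}\in\cR$, with pair
$(f^\gamma,g^\gamma)$.
\item Let $h_k\to h$ in $\cR$. Suppose that
$w^{\mu_k},w^\mu\in\cW_{r_0}$ have real restrictions $\gamma_k,\gamma$,
and that $\mu_k\to\mu$ locally uniformly off $\T$. Then
$h_k\circ\gamma_k^{-1}\to h\circ\gamma^{-1}$ in $\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
For two extensions, $f_2^\gamma\circ(f_1^\gamma)^{-1}$ equals
$\Xi_2\circ\Xi_1^{-1}$ near the boundary of its domain. The latter map
is conformal near the complement of that domain. Together they form a
normalized automorphism of $\C$, which is the identity. Along
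\eqref{eq:extend} the coefficient of $\Xi_\lambda$ is holomorphic in
$\lambda$. So are $\Xi_\lambda$, $g^{\gamma_\lambda}$ and
\[
 f^{\gamma_\lambda}(\xi)=\frac1{2\pi i}\oint_{S^1}
 \frac{\Xi_\lambda(f(z))\,d\hat w_\lambda(z)}{\hat w_\lambda(z)-\xi}.
\]
This proves (a). Part (b) holds because $\Xi$ preserves removability.
In (c), the coefficients of $\Xi_k$ are supported in $4\overline\D$ and
bounded by $1/2$. They converge off $f(S^1)$, hence almost everywhere.
Thus $\Xi_k\to\Xi$ uniformly, and likewise $\gamma_k\to\gamma$.
\end{proof}

Let $\Omega^+$ and $\Omega^-$ be the parts of $\cC$ above and below
$\Gamma$. After adding the ends $\pm i\infty$, they are Jordan domains in
the coordinates $e^{ia}$ and $e^{-ib}$, respectively. Put
$\varrho=\min(1,\dist(\cdot,\Gamma))$. For $a\in\Omega^+$ and
$\xi=e^{ia}$ define
\[
 \mathsf t(\xi)=\xi^2\Bigl(a_\kappa\,\mathrm Sf^\gamma
       +\Bigl(\frac{(f^\gamma)'}{f^\gamma}\Bigr)^2\Bigr)(\xi),\qquad
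 \tau_\gamma^+(a)=\mathsf t(\xi)-\mathsf t(0)-\mathsf t'(0)\xi .
\]
On $\Omega^-$ set $\tau_\gamma^-=(\tau^+_{\gamma^*})^*$. Both functions
vary holomorphically with $\gamma$, and
\begin{equation}\label{eq:stress}
 |\tau^\pm_\gamma(a)|\leq Ce^{-2|\Ima a|}\varrho(a)^{-2},
 \qquad a\in\Omega^\pm .
\end{equation}
Indeed, $f^\gamma$ is univalent and zero-free on a disk about $\xi$ of
radius $R\geq|\xi|\varrho(a)/C$. The Nehari and Koebe bounds
$|\mathrm Sf^\gamma(\xi)|\leq6R^{-2}$ and
$|(f^\gamma)'(\xi)/f^\gamma(\xi)|\leq4R^{-1}$ give
$|\mathsf t|\leq C\varrho^{-2}$. By \eqref{eq:close}, $\varrho=1$ for
$|\xi|\leq e^{-3/2}$. Cauchy's estimates on that disk now give
\eqref{eq:stress}.

\subsection{The test spaces}

Let $\cA_r$ consist of the continuous functions $F:\cR\to\C$ with the
following property. There is $M<\infty$ such that each $h\in\cR$ admits
a holomorphic function $F_h$ on $\cU_r$ with
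\[
 |F_h|\leq M,\qquad
 F_h(\gamma)=F(h\circ\gamma^{-1})\quad\text{for real }\gamma\in\cU_r .
\]
Let $\|F\|_r$ be the infimum of these $M$, and put
$\cA=\bigcup_{0<r\leq r_0}\cA_r$.

Abbreviate $F_h'(\id)[V]$ to $F'[V](h)$, and likewise for $F''$. For
real $\gamma$,
\begin{equation}\label{eq:cov}
 F_h'(\gamma)[V]=F'[V](h\circ\gamma^{-1}),\qquad
 F_h''(\gamma)[U,V]=F''[U,V](h\circ\gamma^{-1}).
\end{equation}
If $U,V$ are real on $\T$, both sides are derivatives of
$F(h\circ\gamma^{-1}\circ(\id+sU+tV)^{-1})$ in the real variables $s,t$.
The general case follows by linearity. In particular $F'[V]$ and
$F''[U,V]$ depend only on $F$. They are continuous on $\cR$ by
Lemma~\ref{lem:pair}(c) and Vitali's theorem.

\begin{lemma}\label{lem:dense}
For $z\in S^1$, the function $h\mapsto g_h(z)$ belongs to $\cA$.
The space $\cA$ is dense in $L^2(\nu)$.
\end{lemma}
\begin{proof}
The first function has the extension $g^\gamma(z)$. Next consider a
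finite product $F(h)=\prod_kh^{-1}(z_k)^{n_k}$, with $z_k\in S^1$ and
$n_k\in\Z$. It is continuous on $\cR$ since $h^{-1}=f_h^{-1}\circ g_h$.
If $e^{iq_k}=h^{-1}(z_k)$, it has the bounded extension
$F_h(\gamma)=\exp(i\sum_kn_k\gamma(q_k))$. These products are closed
under multiplication and conjugation, and they generate the Borel sets
of $\cX$. Their span is therefore dense.
\end{proof}

\section{The generator on analytic tests}\label{sec:generator}

A single finite measure controls the first two derivatives of a bounded
holomorphic function. We use it to define the generator on the real
circle, and then to continue the generator to every curve in $\cU_r$.

\subsection{A dominating measure}

We need Grothendieck's theorem in the following form
\cite[Theorem~2.1]{Pisier}. If $S$ is compact and $G$ is a bounded
bilinear form on $C(S)$, there are probabilities $m_1,m_2$ on $S$ with
\begin{equation}\label{eq:GT}
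 |G(\sigma,\sigma')|\leq K_G\|G\|\,
     \|\sigma\|_{L^2(m_1)}\|\sigma'\|_{L^2(m_2)},
\end{equation}
where $K_G$ is a universal constant. It applies to $C_0(O)$, with a
larger constant, by one-point compactification.

\begin{lemma}\label{lem:measure}
Let $r+\delta\leq r_0$ and $\gamma\in\cU_r$, and let $\Phi$ be bounded
and holomorphic on $\cU_{r+\delta}$. For an open set
$O\subset S_2\setminus\Gamma$ put
\[
 \eta=\sup\{|\Phi(w^\sigma\circ\gamma)-\Phi(\gamma)|:
          \sigma\in C_c^\infty(O),\ \|\sigma\|_\infty<\delta\}.
\]
There is a measure $m$ on $O$ with $m(O)\leq C\eta\delta^{-2}$ such
that, for all $U,V\in C_c^\infty(\cC)$ with
$\db U,\db V\in C_c^\infty(O)$,
\begin{align}
 |\Phi'(\gamma)[V]|&\leq\int|\db V|\,dm,\label{eq:first}\\
 |\Phi''(\gamma)[U,V]|&\leq
   \bigl(\|\nabla U\|_\infty+\|\nabla V\|_\infty\bigr)
   \int\bigl(|\db U|+|\db V|\bigr)\,dm.\label{eq:second}
\end{align}
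\end{lemma}
\begin{proof}
Let $w\in\cW_r$ extend $\gamma$. The coefficient of $w^\sigma\circ w$
has norm less than $r+\delta$, and by \eqref{eq:close} it is supported
in $S_3\setminus\T$. Thus $G(\sigma)=\Phi(w^\sigma\circ\gamma)$ is
defined on the $\delta$-ball of $C_c^\infty(O)$. It is holomorphic on
finite-dimensional sections. Cauchy's estimates give
\[
 G(\sigma)=G(0)+G_1(\sigma)+\tfrac12G_2(\sigma,\sigma)
      +O(\|\sigma\|_\infty^3),\qquad
 \|G_1\|\leq\frac\eta\delta,\quad\|G_2\|\leq\frac{4\eta}{\delta^2},
\]
with $G_1$ linear and $G_2$ symmetric bilinear. For small $s,t$,
\[
 \id+sU+tV=w^\sigma,\qquad
 \sigma=\frac{s\db U+t\db V}{1+s\partial U+t\partial V}.
\]
Comparing the coefficients of $t$ and $st$, we obtain
\[
 \Phi'(\gamma)[V]=G_1(\db V),\qquad
 \Phi''(\gamma)[U,V]
   =G_2(\db U,\db V)-G_1(\db U\,\partial V+\db V\,\partial U).
\]
Represent $G_1$ by a complex measure $m_0$, and apply \eqref{eq:GT} to
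$G_2$. The inequality $2pq\leq p^2+q^2$ shows that
$m=|m_0|+C\eta\delta^{-2}(m_1+m_2)$ has the required properties.
\end{proof}

Multiplying by a cutoff, we see in particular that $\Phi'$ and $\Phi''$
are continuous under uniform convergence of the fields on a fixed
neighborhood of $\Gamma$.

\subsection{The pointwise generator}

\begin{lemma}\label{lem:real}
Let $F\in\cA$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The series $\sum_{n\geq2}d_n^{-1}|F''[l_{-n},l_n]|$ is bounded on
$\cR$ and converges uniformly on compact subsets.
\item The form $F'[v](h)$ extends from trigonometric polynomials to all
continuous mean-zero $v$ with $\|v\|_*<\infty$, and
$|F'[v](h)|\leq C_F\|v\|_*$. Moreover $F'[v_k](h_k)\to F'[v](h)$ whenever
$h_k\to h$ in $\cR$, $v_k\to v$ uniformly and $\sup_k\|v_k\|_*<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F\in\cA_r$ and $\eps\leq2$. Apply Lemma~\ref{lem:measure} to $F_h$
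with $\gamma=\id$, $\delta=r/4$ and $O=S_\eps\setminus\T$. Denote the
supremum in that lemma by $\eta_\eps(h)$; it is at most $C_F$.

We claim that $\eta_\eps\to0$ uniformly on compact sets as $\eps\to0$.
Let $h_k\to h$ and $\eps_k\to0$, and take
$\sigma_k\in C_c^\infty(S_{\eps_k}\setminus\T)$ of norm less than $r/4$.
Write $\sigma_k=\sigma_k'+i\sigma_k''$, where both parts are fixed by $*$
and have norm less than $r/4$. The functions
\[
 \lambda\longmapsto F_{h_k}\bigl(w^{\sigma_k'+\lambda\sigma_k''}|_\R\bigr),
 \qquad|\lambda|<3,
\]
are holomorphic and uniformly bounded. For real $\lambda$ they tend to
$F(h)$, by Lemma~\ref{lem:pair}(c) and continuity of $F$. Vitali's
theorem gives the same limit at $\lambda=i$, which proves the claim.

For $n\neq0$, extend $l_n$ from a neighborhood of $\T$ by
$\tilde l_n=\chi(ny)l_n$. Then $|\nabla\tilde l_n|\leq C|n|$, and
$\db\tilde l_n$ is supported in $\{1\leq|ny|<2\}$. For $M\geq2$,
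\eqref{eq:second} with $\eps=2/M$ gives
\[
 \sum_{n\geq M}\frac{|F''[l_{-n},l_n](h)|}{d_n}
 \leq C\int\sum_{n:\,1\leq n|y|<2}\frac1n\,dm\leq C_F\,\eta_{2/M}(h).
\]
This proves (a).

Let $v=\sum\hat v_nl_n$ be a trigonometric polynomial with frequencies
$|n|\geq M\geq1$, and put $\tilde v=\sum\hat v_n\tilde l_n$. Then
\[
 \db\tilde v=\frac1y\sum_n\psi(ny)\,(2\cos ny-2)\,\hat v_ne^{inx},
 \qquad\psi(s)=\frac{is\chi'(s)e^{-s}}{4(\cos s-1)}\in C_c^\infty(\R).
\]
The multiplier $2\cos ny-2$ is the second difference with step $y$. The
multiplier $\psi(ny)$ is bounded on $L^\infty$, uniformly in $y$. Hence
\begin{equation}\label{eq:tail}
 \|\db\tilde v\|_\infty\leq C\|v\|_*,\qquad
 |F'[v](h)|\leq C_F\,\eta_{2/M}(h)\|v\|_* .
\end{equation}
Let $P_M$ be the multiplier $\chi(n/M)$, which is uniformly bounded for
$\|\cdot\|_*$. By \eqref{eq:tail}, $F'[P_Mv](h)$ is Cauchy as
$M\to\infty$, uniformly for $h$ in a compact set and $\|v\|_*$ bounded.
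Each term is jointly continuous in $(h,v)\in\cR\times C(\T)$. The limit
is the extension required in (b).
\end{proof}

We can now define a bounded continuous function on $\cR$ by
\begin{equation}\label{eq:generator}
 \cL F(h)=\sum_{n\geq2}\frac2{d_n}F''[l_{-n},l_n](h)+F'[B(h)](h).
\end{equation}
The $n$th summand is the sum of $F''[e_j,e_j]$ over the two fields of
frequency $n$.

\subsection{Continuation of the generator}

The functions $l_n$ grow exponentially on a nonreal curve, so
\eqref{eq:generator} cannot be continued term by term. We write it
instead as the integral of a closed two-form.

\begin{proposition}\label{prop:key}
If $r+\delta\leq r_0$ and $F\in\cA_{r+\delta}$, then $\cL F\in\cA_r$ and
\eqref{eq:key} holds.
\end{proposition}
\begin{proof}
By scaling, assume that $|F_h|\leq1$ for all $h$. Fix $h$, and let
$w\in\cW_r$ extend $\gamma$. For $a\in\Omega^+$ and $b\in\Omega^-$ define
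\begin{gather*}
 U_a(\zeta)=\frac{e^{2i(a-\zeta)}}{1-e^{i(a-\zeta)}},\qquad
 V_b(\zeta)=\frac{e^{2i(\zeta-b)}}{1-e^{i(\zeta-b)}},\\
 K(a,b)=2F_h''(\gamma)[U_a,V_b]
   -i\tau_\gamma^+(a)F_h'(\gamma)[V_b]
   +i\tau_\gamma^-(b)F_h'(\gamma)[U_a].
\end{gather*}
With $\iota(z)=(w(z),w(\bar z))$, put
\begin{equation}\label{eq:form}
 \omega=\frac1{\pi i}\sin^2\Bigl(\frac{a-b}2\Bigr)K(a,b)\,da\wedge db,
 \qquad I_h(\gamma)=\int_{\cC\cap\{y>0\}}\iota^*\omega .
\end{equation}
We show that $I_h$ is the required extension of $\cL F$.

\smallskip\noindent\emph{Step 1: the bound.}
Let $y>0$, $a=w(z)$ and $b=w(\bar z)$. Since $|z-\bar z|\leq2|z-x'|$ for
every real $x'$, quasisymmetry gives $|a-b|\leq C\dist(a,\Gamma)$, and
similarly for $b$. The segment $[a,b]$ meets $\Gamma$. Therefore
\begin{equation}\label{eq:qs}
 \dist(a,\Gamma)\asymp|a-b|\asymp\dist(b,\Gamma).
\end{equation}
Together with \eqref{eq:close}, this yields
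\begin{equation}\label{eq:sine}
 \Bigl|\sin^2\Bigl(\frac{a-b}2\Bigr)\Bigr|\leq Ce^{2y}\varrho(a)^2 .
\end{equation}

Measuring $|\zeta-a|$ on the cylinder, remove the pole of $U_a$ by
setting
\[
 \tilde U_a(\zeta)=U_a(\zeta)\,\chi(\Ima\zeta)
     \Bigl(1-\chi\Bigl(\frac{4|\zeta-a|}{\varrho(a)}\Bigr)\Bigr),\qquad
 k_a(\zeta)=1+\varrho(a)^{-2}\mathbf 1_{\{|\zeta-a|\leq\varrho(a)/2\}} .
\]
This field equals $U_a$ near $\Gamma$. On $S_2$ we have
$|U_a^{(p)}(\zeta)|\leq Ce^{-2y}\min(1,|\zeta-a|)^{-1-p}$ for $p=0,1$.
On the support of $\tilde U_a$ we have $|\zeta-a|\geq\varrho(a)/4$. If in
addition $|\Ima\zeta|\geq1$, then $\dist(\zeta,\Gamma)\geq1/2$, which
forces $|\zeta-a|\geq1/16$. Consequently
\[
 \|\nabla\tilde U_a\|_\infty\leq Ce^{-2y}\varrho(a)^{-2},\qquad
 |\db\tilde U_a|\leq Ce^{-2y}k_a .
\]
The same construction applies to $V_b$. Take the measure $m$ of
Lemma~\ref{lem:measure} for $O=S_2\setminus\Gamma$; its mass is at most
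$C\delta^{-2}$. By \eqref{eq:first}, \eqref{eq:second} and
\eqref{eq:stress},
\[
 |K(a,b)|\leq Ce^{-4y}\varrho(a)^{-2}\int(k_a+k_b)\,dm .
\]
Using \eqref{eq:sine} and Fubini's theorem, we obtain
\begin{equation}\label{eq:fubini}
 \int_{y>0}|\iota^*\omega|\leq C\int_O\Bigl(\int_{y>0}e^{-2y}
    \bigl(k_a(\zeta)+k_b(\zeta)\bigr)\,|da\wedge db|\Bigr)dm(\zeta).
\end{equation}

The inner integral is bounded uniformly in $\zeta$. To see this, note
that $|da\wedge db|\leq(|\nabla a|^2+|\nabla b|^2)\,dx\,dy$. By
quasiconformality each squared gradient is comparable to the absolute
Jacobian. Thus, for any Borel set $E$ in the upper half-cylinder,
\begin{equation}\label{eq:area}
 \int_E|da\wedge db|\leq C\bigl(\area a(E)+\area b(E)\bigr).
\end{equation}
Applying this to the strips $n<y\leq n+1$ bounds the contribution of the
constant terms of $k_a$ and $k_b$. Next let $E$ be the set where
$|\zeta-a|\leq\varrho(a)/2$. On $E$ we have
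$\varrho(a)\asymp\varrho(\zeta)$, and $\dist(a,\Gamma)\leq3$ because
$\zeta\in S_2$. By \eqref{eq:qs}, both $a(E)$ and $b(E)$ lie within
$C\varrho(\zeta)$ of $\zeta$. The right side of \eqref{eq:area} is then
at most $C\varrho(\zeta)^2$, which cancels the factor $\varrho(a)^{-2}$.
The term $k_b$ is symmetric. Hence \eqref{eq:fubini} gives
\begin{equation}\label{eq:absolute}
 \int_{y>0}|\iota^*\omega|\leq C\delta^{-2}.
\end{equation}

\smallskip\noindent\emph{Step 2: holomorphy.}
In the coordinates $\xi=e^{ia}$ and $\xi'=e^{-ib}$, the function $K$ is
holomorphic and divisible by $\xi^2\xi'^2$, while
\[
 \sin^2\Bigl(\frac{a-b}2\Bigr)da\wedge db
   =-\frac{(1-\xi\xi')^2}{4\xi^2\xi'^2}\,d\xi\wedge d\xi' .
\]
So $\omega$ is a holomorphic two-form on the product
$\Omega^+\times\Omega^-$ of two Jordan domains, and is therefore exact.
The map $\iota$ is smooth at $i\infty$, since $w$ is conformal near both
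ends. By Stokes' theorem, $\int_{y>\eps}\iota^*\omega$ depends only on
the restriction of $\iota$ to $y=\eps$. It follows that $I_h(\gamma)$
does not depend on the extension $w$.

Along a holomorphic family use the extensions \eqref{eq:extend}. The
maps $w_\lambda$ and their first derivatives are holomorphic in
$\lambda$, and $K$ is jointly holomorphic in $(\lambda,a,b)$. Thus the
integrals over $y>\eps$ are holomorphic in $\lambda$. By
\eqref{eq:absolute} they converge boundedly as $\eps\to0$. Hence $I_h$
is holomorphic on $\cU_r$.

\smallskip\noindent\emph{Step 3: real curves.}
Let $w=\id$. Near $\T$ we have $U_a=\sum_{n\geq2}e^{ina}l_{-n}$ and
$V_b=\sum_{n\geq2}e^{-inb}l_n$. Therefore
$K=\sum_{n,p\geq2}K_{np}e^{ina-ipb}$, with
\[
 K_{nn}=2F''[l_{-n},l_n](h)+F'[-it_nl_n+i\bar t_nl_{-n}](h).
\]
On $\T$ the last field equals $2\Ima(t_ne^{in\theta})$. Since
$\int_0^\infty e^{-2ny}\sinh^2y\,dy=1/(4d_n)$, dominated convergence
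gives
\begin{align*}
 I_h(\id)&=\frac2\pi\int_{y>0}\sinh^2y\;K(z,\bar z)\,dx\,dy\\
 &=\lim_{\eps\downarrow0}\frac2\pi\int_{y>\eps}
      \sinh^2(y-\eps)\,K(z,\bar z)\,dx\,dy
  =\lim_{\eps\downarrow0}\sum_{n\geq2}\frac{e^{-2n\eps}}{d_n}K_{nn}.
\end{align*}
The Poisson means of $B(h)$ converge uniformly with bounded
$\|\cdot\|_*$. By Lemma~\ref{lem:real}, the last limit is $\cL F(h)$.

For any real $\gamma$, we have $w(\bar z)=\overline{w(z)}$ near $\R$.
By Step~2 we may replace $\iota$ by $z\mapsto(w(z),\overline{w(z)})$ and
then take $w(z)$ as the variable of integration. By \eqref{eq:cov} and
Lemma~\ref{lem:pair}(b), the form $\omega$ for $(h,\gamma)$ is the form
for $(h\circ\gamma^{-1},\id)$. Thus
$I_h(\gamma)=I_{h\circ\gamma^{-1}}(\id)=\cL F(h\circ\gamma^{-1})$.
\end{proof}

\section{Analytic tests along a weak solution}\label{sec:ito}

Fix an admissible weak solution. We apply It\^o's formula to analytic
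flows that approximate it, and then show that their pairs converge.

\subsection{Restarts and truncated flows}

On $[s,\infty)$, the increment form of \eqref{eq:sde} holds at every
$\cF_s$-measurable label. For labels with finitely many values in
$2\pi\mathbb Q$ this is locality of the stochastic integral. General
labels follow by approximation, using the continuity of $\Theta$, the
bound $\sum_j\|e_j\|_\infty^2<\infty$ and dominated convergence.
Hence $\Theta_{s,t}=\Theta_t\circ\Theta_s^{-1}$ solves \eqref{eq:sde}
from time $s$, at every real label. In particular, time shifts of
admissible solutions are admissible.

Let $\beta_t^N$ be the Fej\'er mean of $B(X_t)$ of degree $N$, and let
$J_N$ index the fields $e_j$ of frequency at most $N$. Consider the
Lipschitz equation with prescribed drift
\begin{equation}\label{eq:truncated}
 d\Theta_t^N=\sqrt2\sum_{j\in J_N}e_j(\Theta_t^N)\,dW_t^j
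      +\beta_t^N(\Theta_t^N)\,dt,\qquad\Theta_0^N=\id .
\end{equation}

\begin{lemma}\label{lem:flow}
The solution of \eqref{eq:truncated} is a flow of circle
diffeomorphisms, and $X_t^N=X_0\circ(\Theta_t^N)^{-1}$ is continuous in
$\cR$. For $F\in\cA$, with all derivatives evaluated at $X_t^N$,
\begin{equation}\label{eq:ito}
 dF(X_t^N)=\sqrt2\sum_{j\in J_N}F'[e_j]\,dW_t^j
  +\Bigl(\sum_{n=2}^N\frac2{d_n}F''[l_{-n},l_n]+F'[\beta_t^N]\Bigr)dt .
\end{equation}
For each $t$, $X_t^N\to X_t$ uniformly on $S^1$, in probability.
\end{lemma}
\begin{proof}
Let $\cH$ be the Hilbert space of periodic functions with
$\|p\|^2=\sum_n(1+n^2)e^{6|n|}|\hat p_n|^2<\infty$. Multiplication is
continuous on $\cH$, and its elements are bounded and holomorphic on
$S_3$. Given $F\in\cA_r$, choose $\eps>0$ such that
$\id+\chi(y)p\in\cW_r$ for $\|p\|<2\eps$. On this ball
$p\mapsto F_h(\id+p)$ is bounded and holomorphic. On the ball of radius
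$\eps$ its Fr\'echet derivatives are therefore bounded, uniformly in
$h$. The maps $p\mapsto l_n\circ(\id+p)=l_ne^{inp}$ are bounded and
Lipschitz on these balls.

We can thus solve \eqref{eq:truncated} for $p=\Theta^N-\id$ in $\cH$,
until $\|p\|=\eps$. The Hilbert-space It\^o formula and \eqref{eq:cov}
give \eqref{eq:ito} up to that time, and Lemma~\ref{lem:pair} gives
continuity in $\cR$. Restart from $p=0$ at the current welding, and
compose the flows. Since the coefficients are bounded, there is $t_0>0$
such that each stage lasts at least $t_0$ with conditional probability
at least $1/2$. The stages therefore exhaust $[0,\infty)$. By scalar
uniqueness the resulting flow does not depend on $\eps$.

For convergence, put $\varpi(s)=s\log(e+1/s)$, an increasing concave
function. Splitting the Fourier series at $n=|x-x'|^{-1}$, and using
\eqref{eq:zygmund}, we get
\begin{equation}\label{eq:osgood}
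 \sum_j|e_j(x)-e_j(x')|^2+|x-x'|\,|B(h,x)-B(h,x')|
      \leq C\varpi(|x-x'|^2).
\end{equation}
Both $\|\beta_t^N-B(X_t)\|_\infty$ and $\sum_{j\notin J_N}e_j^2$ tend to
zero uniformly. Let $D_N(t)=\E|\Theta_t^N(u)-\Theta_t(u)|^2$. On a
bounded time interval, It\^o's formula and Jensen's inequality give
\[
 D_N(t)\leq o(1)+C\int_0^t\varpi(D_N(s))\,ds .
\]
Since $\int_0^1ds/\varpi(s)=\infty$, Osgood's lemma gives
$D_N(t)\to0$. The maps are increasing in $u$ and the limit is a
homeomorphism. Hence they and their inverses converge uniformly, in
probability.
\end{proof}

\subsection{Convergence of the pairs}

\begin{lemma}\label{lem:limit}
Let $h_k,h\in\cR$ and $h_k\to h$ uniformly. If $(g_{h_k})$ is
relatively compact in $C(S^1)$, then $h_k\to h$ in $\cR$.
\end{lemma}
\begin{proof}
Pass to a subsequence with $g_{h_k}\to g$ on $S^1$. Then
$f_{h_k}\to f=g\circ h$ on $S^1$, and both limits extend to the closed
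disks by the maximum principle. The normalization makes $g$ univalent.
It is not constant on any arc, so neither is $f$. By Hurwitz's theorem
$f$ is univalent and the open sets $f(\D)$ and $g(\D^*)$ are disjoint.
Each of them misses the closure of the other.

Suppose that $f(z_1)=f(z_2)$ for distinct $z_1,z_2\in S^1$. The chord
$[z_1,z_2]$ is mapped onto a Jordan curve $J$. The two remaining parts
of $\D$ are mapped to different sides of $J$, because the open set
$f(\D)$ meets both sides. The connected set $g(\D^*)$ lies on one side.
Let $A\subset S^1$ be the arc bordering the part mapped to the other
side. Then $f(A)=g(h(A))$ lies in the closures of both sides. Hence
$f(A)\subset J\setminus f(\D)=\{f(z_1)\}$, which is impossible.

Thus $f$ is injective on $S^1$, and $(f,g)$ is a pair for $h$. By
removability it equals $(f_h,g_h)$.
\end{proof}

\begin{lemma}\label{lem:tight}
There is $T=T(\kappa)>0$ such that, for each $t\leq T$, $X_t^N\to X_t$
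in $\cR$, in probability.
\end{lemma}
\begin{proof}
By \ref{i:rem} and Lemmas~\ref{lem:flow} and~\ref{lem:limit}, it is
enough to show that $(g_{X_t^N})_N$ is tight in $C(S^1)$. Fix distinct
$z_1,z_2\in S^1$, and put
\[
 Z(h)=g_h(z_1)-g_h(z_2),\qquad \ell=\log(8e/|Z|)\geq1 .
\]
Then $Z\in\cA$ by Lemma~\ref{lem:dense}. For $y>0$ set
\[
 \mathsf f(z)=f_h(e^{iz}),\qquad
 \phi=\frac{\mathsf f'^2}{(\mathsf f-g_h(z_1))(\mathsf f-g_h(z_2))}
     =\sum_{n\geq2}\phi_nl_n .
\]
The change of variables $u=\mathsf f(z)\in4\D$ and Koebe's bound on the
distance to the boundary give, respectively,
\begin{equation}\label{eq:phi}
 \int_{y>0}|\phi|\,dx\,dy\leq C\ell,\qquad|\phi|\sinh^2y\leq4 .
\end{equation}
An infinitesimal coefficient $\sigma$ moves $\Xi(u)$ by
$-\pi^{-1}\int\sigma(u')\bigl((u'-u)^{-1}-u'^{-1}\bigr)\,d^2u'$. Pulling
this back by $\mathsf f$, we find, for $V\in C_c^\infty(S_2)$ holomorphic
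near $\T$,
\begin{equation}\label{eq:variation}
 Z'[V]=-\frac Z\pi\int_{y>0}\phi\,\db V\,dx\,dy .
\end{equation}
Taking $V=\chi(y)l_n$ shows that $Z'[l_n]=0$ for $n\geq0$, and that
$Z'[l_{-n}]=i\phi_nZ$ for $n\geq2$. Equations
\eqref{eq:phi}, \eqref{eq:variation} and \eqref{eq:tail} now yield
\begin{equation}\label{eq:twopoint}
 \sum_j\Bigl|\frac{Z'[e_j]}Z\Bigr|^2=\sum_{n\geq2}\frac{|\phi_n|^2}{d_n}
  =\frac2\pi\int_{y>0}|\phi|^2\sinh^2y\,dx\,dy\leq C\ell,\qquad
 \Bigl|\frac{Z'[\beta_t^N]}Z\Bigr|\leq C\ell .
\end{equation}
For $n\geq0$, \eqref{eq:cov} gives $Z_h'(\gamma)[l_n]=0$ at every real
$\gamma$. Differentiating along $\gamma=\id+sv$ gives
$Z''[v,l_n]+Z'[vl_n']=0$ for real trigonometric polynomials $v$, and
hence for complex ones. With $v=l_{-n}$ we get
$Z''[l_{-n},l_n]=-inZ'[l_0]=0$.

So the second derivatives drop out of \eqref{eq:ito} for $F=Z$. By
\eqref{eq:twopoint}, the drift and the quadratic variation density of
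$\ell_t=\ell(X_t^N)$ are at most $C_1\ell_t$ in absolute value, where
$C_1$ depends only on $\kappa$. Put $T=1/(12C_1)$ and
$Y_t=\exp(-(3+t/T)\ell_t)$. For $t\leq T$, the drift of $Y$ is at most
\[
 Y_t\ell_t\bigl(-T^{-1}+4C_1+8C_1\bigr)=0 .
\]
Thus $Y$ is a bounded supermartingale on $[0,T]$, and
\[
 \E\bigl[|g_{X_t^N}(z_1)-g_{X_t^N}(z_2)|^4\bigm|X_0\bigr]
    \leq C\,|g_{X_0}(z_1)-g_{X_0}(z_2)|^3 .
\]

Conditionally on $X_0$, this is Kolmogorov's criterion for a continuous
field indexed by $g_{X_0}(S^1)\subset4\overline\D$. A maximal
$2^{-k}$-separated subset of this curve has at most $C4^k$ points. The
largest increment between neighboring points of consecutive nets
therefore has conditional $L^4$ norm at most $C2^{-k/4}$. Chaining gives
\[
 \E\sup\bigl\{|g_{X_t^N}(z_1)-g_{X_t^N}(z_2)|:
      |g_{X_0}(z_1)-g_{X_0}(z_2)|\leq\eps\bigr\}\leq C\eps^{1/4}.
\]
Since $g_{X_0}$ is continuous and $|g_{X_t^N}|\leq4$, tightness follows.
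\end{proof}

\subsection{The martingale problem}

\begin{proposition}\label{prop:martingale}
For $F\in\cA$, $0\leq s\leq t$ and bounded $\cF_s$-measurable $\zeta$,
\begin{equation}\label{eq:martingale}
 \E\bigl[\zeta\,(F(X_t)-F(X_s))\bigr]
     =\int_s^t\E\bigl[\zeta\,\cL F(X_u)\bigr]\,du .
\end{equation}
\end{proposition}
\begin{proof}
By subdividing and shifting time, we may assume $s=0$ and $t\leq T$.
By Lemma~\ref{lem:real}, the stochastic integral in \eqref{eq:ito} is a
martingale and the drift is bounded by $C_F$, uniformly in $N$. At each
time $u\leq T$, Lemmas~\ref{lem:tight} and~\ref{lem:real} show that the
drift tends to $\cL F(X_u)$ in probability. Also $F(X_t^N)\to F(X_t)$ in
probability. Multiply \eqref{eq:ito} by $\zeta$, take expectations and
use bounded convergence.
\end{proof}

\section{The operator core and weak uniqueness}\label{sec:core}

\subsection{Semi-analytic vectors}

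\begin{proposition}\label{prop:core}
The space $\cA$ is an operator core for $L$, and $L=\cL$ on $\cA$.
\end{proposition}
\begin{proof}
Apply \eqref{eq:martingale} to the canonical solution of \ref{i:can},
with $s=0$ and $\zeta$ a function of $X_0$. It gives
$T_tF-F=\int_0^tT_u\cL F\,du$. Hence $\cA\subset\Dom(L)$ and $L=\cL$
there.

Let $F\in\cA_r$. Applying \eqref{eq:key} $k$ times, with
$\delta=r/(2k)$, we obtain
\[
 \|L^kF\|_{L^2(\nu)}\leq\|\cL^kF\|_{r/2}
   \leq\Bigl(\frac{C(2k)^2}{r^2}\Bigr)^k\|F\|_r
   \leq\Bigl(\frac{Ce^2}{r^2}\Bigr)^k(2k)!\,\|F\|_r .
\]
Thus $F$ lies in the domain of $\cosh(\eps\sqrt{-L})$ for some $\eps>0$.

The rest is the classical argument for semi-analytic vectors. Suppose
that $G$ is orthogonal to $(1-L)\cA$. Since $L\cA\subset\cA$, we have
$\langle L^kF,G\rangle=\langle F,G\rangle$ for all $k$. By the spectral
theorem,
\[
 \varphi(t)=\langle\cos(t\sqrt{-L})F,G\rangle
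\]
is holomorphic for $|\Ima t|<\eps$ and bounded on $\R$. Its Taylor
series at zero is that of $\langle F,G\rangle\cosh t$. This forces
$\langle F,G\rangle=0$, and $G=0$ by Lemma~\ref{lem:dense}. So
$(1-L)\cA$ is dense, which means that $\cA$ is a core.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:main}}

Existence is \ref{i:can}. Let $(X,W)$ be any admissible weak solution.
Fix $s\geq0$ and a bounded $\cF_s$-measurable $\zeta$. For $u\geq s$ put
$\Lambda_u(F)=\E[\zeta F(X_u)]$. Since $\Law(X_u)=\nu$, these functionals
have norm at most $\|\zeta\|_\infty$ on $L^2(\nu)$.
Propositions~\ref{prop:martingale} and~\ref{prop:core} therefore give
\[
 \Lambda_t(F)-\Lambda_s(F)=\int_s^t\Lambda_u(LF)\,du,\qquad F\in\Dom(L).
\]
By density, $u\mapsto\Lambda_u(F)$ is continuous for every
$F\in L^2(\nu)$. For $F\in\Dom(L)$ the product rule then gives
\[
 \frac d{du}\Lambda_u(T_{t-u}F)
    =\Lambda_u(LT_{t-u}F)-\Lambda_u(LT_{t-u}F)=0 .
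\]
Hence $\Lambda_t(F)=\Lambda_s(T_{t-s}F)$, first on $\Dom(L)$ and then on
$L^2(\nu)$. This is \eqref{eq:markov}. Iterating it determines the
finite-dimensional laws of $X$, and so its path law.

Finally we recover $W$ from $X$. Fix $t$, let $s_k=kt/n$, and define a
Borel functional of the path of $X$ by
\[
 R_n(\theta)=\sum_{k=0}^{n-1}\bigl(\Theta_{s_k,s_{k+1}}(\theta)-\theta\bigr)
      -\int_0^tB(X_u,\theta)\,du .
\]
Write $\vartheta_u=\Theta_{s_k,u}(\theta)$ for $s_k\leq u<s_{k+1}$. The
equation for the restarted flows gives
\begin{align*}
 R_n(\theta)-\sqrt2\sum_je_j(\theta)W_t^j
 ={}&\sqrt2\sum_j\int_0^t\bigl(e_j(\vartheta_u)-e_j(\theta)\bigr)dW_u^j\\
 &+\int_0^t\bigl(B(X_u,\vartheta_u)-B(X_u,\theta)\bigr)du .
\end{align*}
For $n\geq t$ we have $\E|\vartheta_u-\theta|^2\leq Ct/n$. By
\eqref{eq:osgood}, the right side tends to zero in $L^2(\mathbb P)$,
uniformly in $\theta$. Orthogonality of the $e_j$ in $L^2(\T)$ now gives
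\[
 W_t^j=\lim_{n\to\infty}
   \frac{\int_\T R_ne_j\,d\theta}{\sqrt2\int_\T e_j^2\,d\theta}
 \qquad\text{in }L^2(\mathbb P).
\]
The functionals on the right are the same for every solution. Thus the
law of $X$ determines the law of $(X,W)$, which must be
$\mathbb Q_\nu$.\qed

\end{document}
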